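# Concavity of the exponential entropy under thinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be independent ultra log-concave random variables, and let $T_a$ denote Rényi thinning. We prove that $\exp H(\sum_i T_{\alpha_i}X_i)$ is jointly concave in $\alpha\in[0,1]^n$. The same holds for dependent $X_i$ whose generating function is completely log-concave. This strengthens both the Johnson–Yu monotonicity theorem and the Shepp–Olkin theorem of Hillion and Johnson, and it gives a thinned entropy power inequality with no side conditions. We also prove sharper forms of the two main inequalities of Johnson and Yu under a hypothesis of convex ordering alone.

## 1. Introduction

Logarithms are natural and $H$ is Shannon entropy. For a random variable $X$ on $\mathbb Z_+$ and $a\in[0,1]$, the thinning $T_aX$ has conditional law $\mathrm{Bin}(X,a)$ given $X$. We call $X$ *ultra log-concave* (ULC) if the sequence $k!\,\mathbb P(X=k)$ is log-concave with no internal zeros. For a random vector $(X_1,\dots,X_n)$ on $\mathbb Z_+^n$, put
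$$S_\alpha=\sum_{i=1}^nT_{\alpha_i}X_i,\qquad \alpha\in[0,1]^n,$$
where the thinnings are conditionally independent. If $n\ge2$ and $\alpha$ is a probability vector with positive entries, also put
$$S^{(l)}=\sum_{i\ne l}T_{\alpha_i/(1-\alpha_l)}X_i,\qquad p_l=\frac{1-\alpha_l}{n-1}.$$
The $p_l$ sum to 1. Let $\mathcal E(\lambda)$ be the entropy of the Poisson law with mean $\lambda$, and let $V(X)=\mathcal E^{-1}(H(X))$.

### Previous results

The two main theorems of Johnson and Yu [11, Theorems 3.2 and 2.4] state that, for independent ULC variables,
$$H(S_\alpha)\ge\sum_l p_l\,H(S^{(l)}),\tag{1}$$
$$V(T_aX)\ge aV(X).\tag{2}$$
Inequality (1) extends results of Yu [16] and of Yu and Johnson [17]. The entropy power inequality $V(T_aX+T_{1-a}Y)\ge aV(X)+(1-a)V(Y)$ was conjectured in [17] and disproved in [11].

Hillion and Johnson [8, 9] later proved the Shepp–Olkin conjecture [13]: the entropy of a sum of independent Bernoulli variables is jointly concave in their parameters. Hence $H(S_\alpha)$ is concave when the $X_i$ are independent Bernoulli sums, which strengthens (1) for that subclass. Wang [14] recently showed that the Rényi and Tsallis analogues hold exactly for orders $0<q\le1$, and asked about extensions to other ULC families. To my knowledge, joint concavity of $H(S_\alpha)$ was not known for general ULC variables.

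Other discrete entropy power inequalities are of a different kind. For example, those of [6] are approximate statements for large entropy. The inequality proposed in [7] and the entropy photon-number inequality [12] concern beam splitters instead of the sum $T_aX+T_{1-a}Y$.

### New results

Write $\partial_v$ for the derivative in direction $v$. Following [1], call a random vector on $\mathbb Z_+^n$ *completely log-concave* (CLC) if its generating function $G(x)=\mathbb E\prod_i x_i^{X_i}$ is entire and has the following property. For all $k\ge0$ and $v_1,\dots,v_k\in[0,\infty)^n$, the function $\partial_{v_1}\cdots\partial_{v_k}G$ is zero or log-concave on $(0,\infty)^n$.

Vectors with independent ULC coordinates are CLC (Lemma 4). So are strongly Rayleigh vectors, indicator vectors of uniformly random matroid bases [1, 2], and the multivariate ULC laws of Chen and Wang [3].

**Theorem 1.** *If $(X_1,\dots,X_n)$ is CLC, and in particular if the $X_i$ are independent and ULC, then $\alpha\mapsto e^{H(S_\alpha)}$ is concave on $[0,1]^n$.*

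Concavity of $e^H$ means that $H''\le-(H')^2$ along every line, so it implies concavity of $H$. With $X_i\equiv1$, Theorem 1 strengthens the Hillion–Johnson theorem, which gives $H''\le0$.

**Corollary 2.** *Let $(X_1,\dots,X_n)$ be CLC and let $\alpha$ be a positive probability vector. Let $c_A\ge0$ be weights on the nonempty sets $A\subseteq\{1,\dots,n\}$ with $\sum_{A\ni i}c_A=1$ for each $i$. Put $\alpha_A=\sum_{i\in A}\alpha_i$. Then*
$$e^{H(S_\alpha)}\ge\sum_Ac_A\,\alpha_A\exp H\Big(\sum_{i\in A}T_{\alpha_i/\alpha_A}X_i\Big).$$
*In particular,*
$$e^{H(S_\alpha)}\ge\sum_lp_l\,e^{H(S^{(l)})},\tag{3}$$
*and for independent ULC variables $X,Y$ and every $a\in[0,1]$,*
$$e^{H(T_aX+T_{1-a}Y)}\ge a\,e^{H(X)}+(1-a)\,e^{H(Y)}.\tag{4}$$

*Proof.* The vector $\alpha$ is the convex combination, with weights $c_A\alpha_A$, of the vectors $(\alpha_i1_{i\in A}/\alpha_A)_i$. Apply Theorem 1. For (3), give weight $1/(n-1)$ to each set of size $n-1$. Inequality (4) is the case $n=2$. ∎

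Thus (1) bounds $e^{H(S_\alpha)}$ below by a geometric mean. Inequality (3) replaces this by the arithmetic mean, and does not require independence.

The exponent cannot be raised to Shannon's value 2. For $Z$ Poisson with mean $\lambda$,
$$\mathcal E'(\lambda)=\mathbb E\log(Z+1)-\log\lambda,\qquad \mathcal E''(\lambda)=\mathbb E\log\frac{Z+2}{Z+1}-\frac1\lambda .$$
Keeping only the terms with $Z\le3$ gives $\mathcal E'(1/3)>1.314$ and $\mathcal E''(1/3)>-2.395$. So Theorem 1 and (4) fail for $e^{cH}$ when $c\ge1.39$. The best exponent therefore lies in $[1,1.39)$; we do not determine it.

The second theorem removes log-concavity altogether. For $N\in\{1,2,\dots,\infty\}$, let $Z_{N,\lambda}$ have law $\mathrm{Bin}(N,\lambda/N)$, or Poisson$(\lambda)$ if $N=\infty$. Its entropy $\mathcal E_N(\lambda)$ is concave in $\lambda$ and strictly increasing up to $\lambda=N/2$ [13, 17]. For finite $N$ it is symmetric about $N/2$.

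Let $\mathcal C_N$ be the class of variables $X$ on $\mathbb Z_+$, with finite mean $\lambda\le N$, such that $\mathbb E\phi(X)\le\mathbb E\phi(Z_{N,\lambda})$ for all convex $\phi$. For $X\in\mathcal C_N$, define the *entropy deficit*
$$\Delta_N(X)=\mathcal E_N(\mathbb EX)-H(X).$$
It is nonnegative [16]. Let $V_N(X)\le N/2$ be the solution of $\mathcal E_N(V_N(X))=H(X)$, so that $V_\infty=V$.

**Theorem 3.**

(a) *If $X\in\mathcal C_N$ and $a\in[0,1]$, then $T_aX\in\mathcal C_N$ and*
$$\Delta_N(T_aX)\le a\,\Delta_N(X),\qquad V_N(T_aX)\ge a\,V_N(X).$$
*Both are equalities for $X=Z_{N,\lambda}$ with $\lambda\le N/2$.*

(b) *If $X_1,\dots,X_n\in\mathcal C_\infty$ are independent, $n\ge2$, and $\alpha$ is a positive probability vector, then*
$$H(S_\alpha)-\sum_lp_lH(S^{(l)})\ \ge\ \mathcal E(\mathbb ES_\alpha)-\sum_lp_l\,\mathcal E(\mathbb ES^{(l)})\ \ge\ 0 .$$
*The first inequality is an equality for Poisson variables with arbitrary means.*

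Relative log-concavity and equal means imply convex ordering [15]. So $\mathcal C_\infty$ contains all ULC laws, and $\mathcal C_N$ contains all laws on $\{0,\dots,N\}$ for which $\mathbb P(X=k)/\binom Nk$ is log-concave without internal zeros. The class $\mathcal C_\infty$ also contains laws that are not unimodal, such as the uniform law on $\{1,3\}$.

For finite $N$, part (a) gives the exact minimum of $H(T_aX)$ over $\mathcal C_N$ at fixed $H(X)$. This improves (2), as one sees by applying (2) to the binomial minimizer.

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 3.

## 2. A local inequality

We use three facts from Brändén and Huh [2, Example 2.26, Corollary 2.32, Theorem 2.30].

- A polynomial $\sum_{k=0}^N a_kx^ky^{N-k}$ with $a_k\ge0$ is Lorentzian if and only if $a_k/\binom Nk$ is log-concave with no internal zeros.
- Products of Lorentzian polynomials are Lorentzian.
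- A homogeneous polynomial with nonnegative coefficients is Lorentzian if and only if it is completely log-concave.

**Lemma 4.** *A vector with independent ULC coordinates is CLC.*

*Proof.* A ULC mass function is $O(C^k/k!)$ for some $C$, so $G$ is entire. The polynomial
$$\prod_{i=1}^n\ \sum_{k=0}^N\mathbb P(X_i=k)\,\frac{N!}{(N-k)!\,N^k}\,x_i^k\,y^{N-k}$$
is Lorentzian, hence completely log-concave. It remains completely log-concave after we set $y=1$. The factors $N!/((N-k)!N^k)$ are at most 1 and tend to 1 as $N\to\infty$. So the resulting polynomials converge to $G$ together with all their derivatives, and log-concavity passes to the limit. ∎

Now let $(X_1,\dots,X_n)$ be CLC, and let $d\le\infty$ be the essential supremum of $\sum_iX_i$. We may assume $d\ge1$. Fix $\alpha\in(0,1)^n$ and $v\in\mathbb R^n$. Define
$$f_k=\frac{\partial_\alpha^kG}{k!},\qquad g_k=\frac{\partial_v\partial_\alpha^kG}{k!},\qquad h_k=\frac{\partial_v^2\partial_\alpha^kG}{k!},$$
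all evaluated at the point $\mathbf 1-\alpha$. Terms with negative index are zero.

Since $\mathbb E\zeta^{S_\alpha}=G(\mathbf 1+(\zeta-1)\alpha)$, we have $f_k=\mathbb P(S_\alpha=k)$. This is positive exactly when $0\le k\le d$. Let primes denote derivatives as $\alpha$ moves in direction $v$. Each such derivative of the generating function produces a factor $\zeta-1$, so
$$f_k'=g_{k-1}-g_k,\qquad f_k''=h_{k-2}-2h_{k-1}+h_k.\tag{5}$$

**Lemma 5.** *For $0\le k\le d-2$, we have $f_{k+1}^2\ge\frac{k+2}{k+1}f_kf_{k+2}$ and*
$$h_k\,(f_{k+1}^2-f_kf_{k+2})\le2g_kg_{k+1}f_{k+1}-g_k^2f_{k+2}-g_{k+1}^2f_k.\tag{6}$$

For Bernoulli sums, (6) is the key inequality of Hillion and Johnson [8, 9], who proved it by a different method.

*Proof.* The function $F=\partial_\alpha^kG/k!$ is log-concave, so $F\,\partial_u^2F\le(\partial_uF)^2$ at $\mathbf 1-\alpha$ for every $u\in\mathbb R^n$. Take $u=v-y\alpha/(k+1)$ with $y\in\mathbb R$. This gives
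$$f_k\Big(h_k-2yg_{k+1}+\frac{k+2}{k+1}\,y^2f_{k+2}\Big)\le(g_k-yf_{k+1})^2.$$
Letting $y\to\infty$ proves the first claim. Replacing $\frac{k+2}{k+1}$ by 1 and minimizing over $y$ gives
$$f_kh_k\le g_k^2-\frac{(g_kf_{k+1}-g_{k+1}f_k)^2}{f_{k+1}^2-f_kf_{k+2}},$$
which rearranges to (6). ∎

*Remark.* Wang's proof [14, Section 3.2] that $\sum_kf_k^q$ is concave for $0<q<1$ uses only (5), (6) and strict log-concavity of $f$. Lemma 5 therefore extends that conclusion to finitely supported CLC vectors. We do not use this below.

## 3. Proof of Theorem 1

The theorem reduces to an inequality for finite sequences.

**Proposition 6.** *Let $1\le d<\infty$. Let $f_0,\dots,f_d$ be positive, and let $g_0,\dots,g_{d-1}$ and $h_0,\dots,h_{d-2}$ be real. Suppose that $f_{k+1}^2>f_kf_{k+2}$ and (6) hold for $0\le k\le d-2$. Set $g_{-1}=g_d=0$ and*
$$\mathcal A=\sum_{k=0}^{d-1}g_k\log\frac{f_k}{f_{k+1}},\qquad 
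\mathcal B=\sum_{k=0}^d\frac{(g_{k-1}-g_k)^2}{f_k}-\sum_{k=0}^{d-2}h_k\log\frac{f_{k+1}^2}{f_kf_{k+2}}.$$
*Then $\mathcal A^2\le\mathcal B\sum_{k=0}^df_k$.*

### Deduction of Theorem 1

For all $\alpha\in[0,1]^n$ we have $\mathbb P(S_\alpha=k)\le 2^{-k}G(2,\dots,2)$. Since $x|\log x|\le\sqrt x$ on $[0,1]$, the entropy series converges uniformly, and $H(S_\alpha)$ is continuous on the closed cube. It therefore suffices to show that $(H')^2\le-H''$ at every interior point and in every direction.

If $d<\infty$, then (5) and summation by parts give $H'=\mathcal A$ and $-H''=\mathcal B$. Lemma 5 and Proposition 6 finish the proof.

Suppose $d=\infty$, and put $C=\max_i|v_i|/\alpha_i$. Since $G$ has nonnegative coefficients,
$$|g_k|\le C(k+1)f_{k+1},\qquad |h_k|\le C^2(k+1)(k+2)f_{k+2}.$$
Lemma 5 gives $(k+1)f_{k+1}\le(f_1/f_0)f_k$. Hence, locally uniformly in $\alpha$, the terms $g_{k-1},g_k$ are $O((k+1)f_k)$, and the terms $h_{k-2},h_{k-1},h_k$ are $O((k+1)^2f_k)$.

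With the exponential decay of $f_k$, these bounds justify termwise differentiation and summation by parts. They also give $g_{k-1}^2/f_k\to0$. So $H'$ and $-H''$ are the limits of $\mathcal A$ and $\mathcal B$ for the truncated sequences, and Proposition 6 again applies. ∎

### Proof of Proposition 6

Define
$$\sigma(t)=\frac t{\sinh t},\qquad w(t)=1-\sigma(t),$$
with $\sigma(0)=1$ and $\sigma(\pm\infty)=0$. The function $\sigma$ is even and decreases on $[0,\infty]$. For $0<t\le\infty$, put
$$P(t)=(1-e^{-t})(1-\sigma(t)),\qquad M(t)=(1+e^{-t})(1+\sigma(t)),$$
and define two quadratic forms:
$$Q_t(a,b)=\frac{P(t)}2(a+b)^2+\frac{M(t)}2(b-a)^2,\qquad 
C_t(\beta,\gamma)=\frac{(\beta-\gamma)^2}{2P(t)}+\frac{(\beta+\gamma)^2}{2M(t)}.$$
Since $2(\beta b-\gamma a)=(\beta-\gamma)(a+b)+(\beta+\gamma)(b-a)$, the Cauchy–Schwarz inequality gives
$$(\beta b-\gamma a)^2\le C_t(\beta,\gamma)\,Q_t(a,b).\tag{7}$$

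**Step 1: a lower bound for $\mathcal B$.** For $0\le k\le d-1$, set
$$z_k=\frac12\log\frac{f_k}{f_{k+1}},\qquad \xi_k=\frac{g_k}{\sqrt{f_kf_{k+1}}}.$$
Also set $z_{-1}=-\infty$, $z_d=\infty$ and $\xi_{-1}=\xi_d=0$. For $0\le j\le d$, let $t_j=z_j-z_{j-1}\in(0,\infty]$ and $s_j=e^{-t_j}$. Then $s_j=\sqrt{f_{j-1}f_{j+1}}/f_j$ for $0<j<d$, and $s_0=s_d=0$. Expanding the squares and shifting indices gives
$$\sum_{k=0}^d\frac{(g_{k-1}-g_k)^2}{f_k}=\sum_{j=0}^df_j\big(\xi_{j-1}^2+\xi_j^2-2s_j\xi_{j-1}\xi_j\big).$$
For $0<j<d$ we have $2t_js_j/(1-s_j^2)=\sigma(t_j)$, so (6) with $k=j-1$ reads
$$2t_j\,h_{j-1}\le f_j\,\sigma(t_j)\big(2\xi_{j-1}\xi_j-s_j(\xi_{j-1}^2+\xi_j^2)\big).$$
With $s=e^{-t}$, we have $Q_t(a,b)=(1+s\sigma(t))(a^2+b^2)-2(s+\sigma(t))ab$. The last two displays therefore give
$$\mathcal B\ge\sum_{j=0}^df_j\,Q_{t_j}(\xi_{j-1},\xi_j).\tag{8}$$

**Step 2: a matching decomposition of $\mathcal A$.** Since $f_k-f_{k+1}=2\sqrt{f_kf_{k+1}}\sinh z_k$,
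$$\mathcal A=\sum_{k=0}^{d-1}\sigma(z_k)(f_k-f_{k+1})\,\xi_k .$$
We will construct numbers $\beta_j,\gamma_j$ for $0\le j\le d$ such that
$$f_k\big(\sigma(z_k)-\beta_k\big)=f_{k+1}\big(\sigma(z_k)-\gamma_{k+1}\big)\qquad(0\le k<d),\tag{9}$$
$$C_{t_j}(\beta_j,\gamma_j)\le1\qquad(0\le j\le d).\tag{10}$$
By (9), $\mathcal A=\sum_jf_j(\beta_j\xi_j-\gamma_j\xi_{j-1})$. Then (7), (10) and (8) give
$$\mathcal A^2\le\Big(\sum_jf_j\sqrt{Q_{t_j}(\xi_{j-1},\xi_j)}\Big)^2\le\mathcal B\sum_jf_j,$$
as required.

**Step 3: construction of $\beta_j$ and $\gamma_j$.** We work inward from both tails to the mode. For $x\in[0,\infty]$, let $\varepsilon(x)=\min\{\sigma(x),w(x)\}$, and define two subintervals of $[0,1]$:
$$I(x)=[\sigma(x)-\varepsilon(x),\ \sigma(x)],\qquad J(x)=[\sigma(x)-e^{-2x}\varepsilon(x),\ \sigma(x)].$$
The next lemma is proved in Section 4.

**Lemma 7.**

(a) *If $0\le z<x\le\infty$ and $\beta\in J(x)$, then some $\gamma\in I(z)$ satisfies $C_{x-z}(\beta,\gamma)\le1$.*

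(b) *If $x,y\in[0,\infty]$, $x+y>0$, $\beta\in J(x)$ and $\gamma\in J(y)$, then $C_{x+y}(\beta,\gamma)\le1$.*

Choose $r\in\{0,\dots,d\}$ with $z_{r-1}\le0\le z_r$.

On the right, start from $\beta_d=0\in J(z_d)$ and take $j=d,d-1,\dots,r+1$ in turn. Given $\beta_j\in J(z_j)$, part (a) supplies $\gamma_j\in I(z_{j-1})$ satisfying (10). Define $\beta_{j-1}$ by (9). Since $f_j/f_{j-1}=e^{-2z_{j-1}}$, we get $\beta_{j-1}\in J(z_{j-1})$.

On the left, start from $\gamma_0=0\in J(-z_{-1})$ and take $j=0,\dots,r-1$ in turn. Given $\gamma_j\in J(-z_{j-1})$, part (a) and the symmetry of $C_t$ supply $\beta_j\in I(-z_j)$ satisfying (10). Then (9) defines $\gamma_{j+1}\in J(-z_j)$.

Finally $\beta_r\in J(z_r)$ and $\gamma_r\in J(-z_{r-1})$, so part (b) gives (10) for $j=r$. ∎

## 4. Proof of Lemma 7

For $0<t<\infty$, write
$$s=e^{-t},\qquad m=\frac{1+s}{2s},\qquad\theta=\frac{1-s}{1+s}=1-\frac1m,\qquad K(s)=\sqrt{\frac{1+4s+s^2}{1-s}}.$$

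### 4.1. Properties of $\sigma$

The function $\sigma$ is the characteristic function of a centred logistic variable $L$ with variance $1/3$. So the functions $e_x=e^{ixL}$ are unit vectors in $L^2$ with $\langle e_x,e_z\rangle=\sigma(x-z)$. The bound $1-\cos u\le u^2/2$ and the triangle inequality give
$$w(z)\le z^2/6,\qquad\sqrt{w(z+t)}\le\sqrt{w(z)}+\sqrt{w(t)}.\tag{11}$$
For real $x,z$ with $x-z=t$, the vectors $e_x\pm e_z$ are orthogonal and have squared norms $2(1\pm\sigma(t))$. Bessel's inequality for $e_0$ gives
$$\frac{(\sigma(x)-\sigma(z))^2}{2(1-\sigma(t))}+\frac{(\sigma(x)+\sigma(z))^2}{2(1+\sigma(t))}\le1.\tag{12}$$

Since $\theta=\tanh(t/2)$, we have $\sigma(t)=(1-\theta^2)\sum_{k\ge0}\theta^{2k}/(2k+1)$. For $k\ge1$ we have $3^{-k}\le\frac1{2k+1}\le\frac13$. Therefore
$$\frac{(1-s)^2}6\le\frac{2\theta^2}3\le w(t)\le\frac{2\theta^2}{3-\theta^2}=\frac{(1-s)^2}{1+4s+s^2}.\tag{13}$$
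In particular,
$$\sqrt{P(t)}\ge K(s)\,w(t).\tag{14}$$

### 4.2. A criterion for $C_t\le1$

Let $x,z$ be real with $x-z=t$. Let $0\le\beta\le\sigma(x)$ and $0\le\gamma\le\sigma(z)$. Put $\delta=|\beta-\gamma|$ and $\delta_0=|\sigma(x)-\sigma(z)|$. We claim that $C_t(\beta,\gamma)\le1$ whenever
$$\delta_0+m(\delta-\delta_0)\le\sqrt{P(t)}.\tag{15}$$
Indeed, (15) says that $\delta\le\theta\delta_0+(1-\theta)\sqrt{P(t)}$. By convexity, $\delta^2\le\theta\delta_0^2+(1-\theta)P(t)$. By (12),
$$\frac{(\beta+\gamma)^2}{2M(t)}\le\frac1{1+s}-\frac{\theta\delta_0^2}{2P(t)}.$$
Hence $C_t(\beta,\gamma)\le\frac{1-\theta}2+\frac1{1+s}=1$.

### 4.3. An elementary inequality

**Lemma 8.** *For $0<s<1$ and $u\ge0$,*
$$R:=1+2u-mu^2+\frac{ms^2(1+u)^2}{1+2(1-s)u}\le K(s).$$

*Proof.* Put
$$b=\sqrt{1-s},\qquad c=1-b,\qquad\lambda=\frac c{1+b},\qquad\nu=ms^2=\frac{s(1+s)}2.$$
Then $s=c(1+b)$ and $\nu\lambda^2=mc^4$. Applying Cauchy–Schwarz to $1+u=(1+\lambda u)+(1-\lambda)u$ gives
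$$\frac{(1+u)^2}{1+2b^2u}\le(1+\lambda u)^2+\frac{(1-\lambda)^2}{2b^2}\,u=1+\frac{2(1+s)}{(1+b)^2}\,u+\lambda^2u^2 .$$
Set $\eta=\nu(1+s)/(1+b)^2=c(2-b^2)^2/(2(1+b))$. Then
$$R\le1+\nu+2(1+\eta)u-m(1-c^4)u^2\le1+\nu+\frac{(1+\eta)^2}{m(1-c^4)}.$$

Since $b^4\le(b+b^2)/2$, we have $(2-b^2)^2\le(1+b)(4-\frac72b)$. Hence $\eta\le c(1+7c)/4$. Next,
$$(1+c+c^2+c^3)\Big(1+\frac43c^2\Big)-\Big(1+\frac{c+7c^2}4\Big)^2=\frac c{48}\Big[(24-59c+37c^2)+c^2(33-83c+64c^2)\Big].$$
This is nonnegative, because the two quadratics have discriminants $-71$ and $-1559$. As $1-c^4=b(1+c+c^2+c^3)$, it follows that
$$bR\le b(1+\nu)+\frac{2s}{1+s}\Big(1+\frac43c^2\Big).$$
Substituting $b=1-\frac s2-\frac{c^2}2$ on the right gives
$$bR\le\frac{1+3s}{1+s}+\frac{s^2(1-s)}4+c^2\Big[\frac{8s}{3(1+s)}-\frac{1+\nu}2\Big].$$

The bracket is at most $\frac3{20}+\frac s4$. Indeed, this is equivalent to
$$\frac8{3(1+s)}+\frac{(1+s)^2}4\ge\frac{34}{15},$$
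and by the three-term AM–GM inequality the left side is at least $12^{1/3}>\frac{34}{15}$. Since $c\le s$, we obtain
$$bR\le\frac{1+3s}{1+s}+\frac25s^2 .$$

Finally, using $\sqrt{1+4s+s^2}\le1+2s$,
$$\sqrt{1+4s+s^2}-\frac{1+3s}{1+s}=\frac{s^2(1+6s+s^2)}{(1+s)^2\sqrt{1+4s+s^2}+(1+s)(1+3s)}\ge\frac{s^2(1+6s+s^2)}{2+8s+8s^2+2s^3}\ge\frac25s^2 .$$
The last step is the inequality $1+14s\ge11s^2+4s^3$. Thus $bR\le\sqrt{1+4s+s^2}=bK(s)$. ∎

### 4.4. Proof of Lemma 7(a)

If $x=\infty$, then $\beta=0$, and $C_\infty(0,\gamma)=\gamma^2\le1$ for every $\gamma\in I(z)$.

Suppose $x<\infty$. Let $t=x-z$ and take
$$\gamma=\max\{\beta,\ \sigma(z)-w(z)\}.$$
Since $0\le\beta\le\sigma(z)$, we have $\gamma\in I(z)$. If $\gamma=\beta$, then (15) holds because $\delta=0$ and $m\ge1$.

Otherwise $\delta\le\delta_0+e^{-2x}w(x)-w(z)$, where $\delta_0=w(x)-w(z)$. So the left side of (15) is at most
$$(1+ms^2e^{-2z})\,w(x)-(1+m)\,w(z).\tag{16}$$
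Put $u=\sqrt{w(z)/w(t)}$. By (11), $w(x)\le(1+u)^2w(t)$. By (11) and (13),
$$z\ge\sqrt{6w(z)}=u\sqrt{6w(t)}\ge(1-s)u,$$
so $e^{-2z}\le1/(1+2(1-s)u)$. Hence (16) is at most $R\,w(t)$. By Lemma 8 and (14), this is at most $\sqrt{P(t)}$, which proves (15). ∎

### 4.5. Proof of Lemma 7(b)

By symmetry assume $x\ge y$, so that $x>0$. The case $x=\infty$ is handled as in part (a). Suppose $x<\infty$. We verify (15) with $z=-y$, $t=x+y$ and $\delta_0=\sigma(y)-\sigma(x)$.

First, the left endpoint of $J(x)$ decreases in $x$. Where $\sigma(x)\le\frac12$, it equals $2xe^{-x}$, which decreases because $x>1$ there. Elsewhere it equals $1-(1+e^{-2x})w(x)$, and comparing power series gives
$$\frac{w'(x)}{w(x)}=\frac{x\cosh x-\sinh x}{(\sinh x-x)\sinh x}\ge\frac2{\sinh x}\ge\frac2{e^{2x}+1}=-\frac d{dx}\log(1+e^{-2x}).$$

It follows that $\beta$ and $\gamma$ both lie in $[\sigma(x)-e^{-2x}\varepsilon(x),\ \sigma(y)]$. So $\delta-\delta_0\le e^{-2x}\varepsilon(x)$, and it suffices to prove
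$$\sigma(y)-\sigma(x)+\frac{e^{-2x}+e^{y-x}}2\,\varepsilon(x)\le\sqrt{P(x+y)}.\tag{17}$$
Note that $P$ is increasing.

*Case $e^y\le4$.* Put $\rho=e^{-x}$. Since $\varepsilon\le w$, the left side of (17) is at most $(1+2\rho+\rho^2/2)\,w(x)$. Also
$$(1+2\rho+\rho^2/2)^2=1+4\rho+5\rho^2+2\rho^3+\rho^4/4\le1+5\rho+6\sum_{k\ge2}\rho^k=K(\rho)^2.$$
By (14), the left side of (17) is at most $\sqrt{P(x)}\le\sqrt{P(x+y)}$.

*Case $e^y\ge4$.* Since $\varepsilon\le\sigma$ and $e^{-2x}+e^{y-x}\le2$, the left side of (17) is at most
$$\sigma(y)\le\sigma(\log4)=\frac{8\log4}{15}<\frac34 .$$
On the other hand,
$$P(x+y)\ge P(\log16)=\frac{15}{16}\Big(1-\frac{32\log16}{255}\Big)>\frac{15}{16}\cdot\frac35=\frac9{16}.$$

This proves Lemma 7 and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

We use the decomposition of entropy into a relative entropy and a linear term, as in [10, 11, 16, 17]. Stochastic orderings are used to prove maximum entropy results in [4, 5, 16].

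Let $\phi(k)=-\log\binom Nk$ for finite $N$, and $\phi(k)=\log k!$ for $N=\infty$. For $X\in\mathcal C_N$, write $Z=Z_{N,\mathbb EX}$. The convex ordering forces $X\le N$. The function $-\log\mathbb P(Z=k)-\phi(k)$ is affine on the support of $Z$, so
$$\Delta_N(X)=D(X)+\Gamma(X),\qquad D(X):=D(X\|Z),\qquad\Gamma(X):=\mathbb E\phi(Z)-\mathbb E\phi(X).$$
Both terms are finite, and both are nonnegative because $\phi$ is convex.

### Part (a)

Assume $0<a<1$, the other cases being trivial. Let $B_k\sim\mathrm{Bin}(k,a)$. For a function $\psi$, put $\psi_a(k)=\mathbb E\psi(B_k)$ and $\nabla^2\psi(k)=\psi(k+2)-2\psi(k+1)+\psi(k)$. Then
$$\nabla^2\psi_a(k)=a^2\,\mathbb E\,\nabla^2\psi(B_k).$$
So $\psi_a$ is convex whenever $\psi$ is. Since $T_aZ_{N,\lambda}\sim Z_{N,a\lambda}$, this shows that $T_aX\in\mathcal C_N$.

*The term $\Gamma$.* For $0\le k\le N-2$,
$$\nabla^2\phi(k)=\log\frac{k+2}{k+1}+\log\frac{N-k}{N-k-1},$$
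where the second term is omitted if $N=\infty$. Thus $(k+1)\nabla^2\phi(k)$ is positive and increasing in $k$. Also
$$\mathbb E\frac1{B_k+1}=\frac{1-(1-a)^{k+1}}{a(k+1)}\le\frac1{a(k+1)}.$$
Since $B_k\le k$, these facts give
$$\nabla^2\phi_a(k)\le a^2(k+1)\nabla^2\phi(k)\,\mathbb E\frac1{B_k+1}\le a\,\nabla^2\phi(k).$$
So $a\phi-\phi_a$ is convex. Comparing its expectations under $X$ and $Z$ gives $\Gamma(T_aX)\le a\Gamma(X)$.

*The term $D$.* For $N=\infty$, Yu's thinning lemma [16, Lemma 1] states that $D(T_aX)\le aD(X)$ for every $X$ of finite mean.

For finite $N$, let $U$ be a uniformly random string in $\{0,1\}^N$ with $X$ ones. Each coordinate has law $\pi=\mathrm{Bern}(\mathbb EX/N)$, and
$$D(X)=D(U\|\pi^{\otimes N})=NH(\pi)-H(U).$$
Let the random set $A$ contain each index independently with probability $a$, so that $\sum_{i\in A}U_i\sim T_aX$. For each fixed $A$, the chain rule gives $H(U_A)\ge\sum_{i\in A}H(U_i\mid U_1,\dots,U_{i-1})$, as in the proof of Shearer's inequality. By data processing,
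$$D(T_aX)\le\mathbb E_A\big[|A|H(\pi)-H(U_A)\big]\le aD(X).$$

Adding the bounds for $\Gamma$ and $D$ gives $\Delta_N(T_aX)\le a\Delta_N(X)$.

Now let $\lambda=\mathbb EX$ and $\mu=V_N(X)$. Since $\Delta_N(X)\ge0$, we have $\mu\le\lambda$. Therefore
$$H(T_aX)\ge\mathcal E_N(a\lambda)-a\big(\mathcal E_N(\lambda)-\mathcal E_N(\mu)\big)\ge\mathcal E_N(a\mu).$$
The last step holds because $\mathcal E_N(ax)-a\mathcal E_N(x)$ is nondecreasing in $x$, by concavity of $\mathcal E_N$. Hence $V_N(T_aX)\ge a\mu$. The equality cases follow from $T_aZ_{N,\lambda}\sim Z_{N,a\lambda}$. ∎

### Part (b)

Take $N=\infty$. Put $Y_i=T_{\alpha_i}X_i$ and $Y_A=\sum_{i\in A}Y_i$ for $A\subseteq[n]=\{1,\dots,n\}$. These variables lie in $\mathcal C_\infty$, by part (a) and because convex ordering is preserved under independent sums.

Yu [16, Theorem 5] proved that, for any independent $Y_i$ with finite means,
$$(n-1)\,D(Y_{[n]})\le\sum_lD(Y_{[n]\setminus\{l\}}).\tag{18}$$
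We prove the same inequality for $\Gamma$.

Let $Z_i$ be Poisson with mean $\mathbb EY_i$, with all the $Y_i$ and $Z_i$ independent. Define
$$\chi_i(k)=\mathbb E\phi(Z_i+k)-\mathbb E\phi(Y_i+k).$$
This is nonincreasing in $k$, because the function $j\mapsto\phi(j+k)-\phi(j+k+1)=-\log(j+k+1)$ is convex. Let
$$W_{i,A}=\sum_{j\in A,\ j<i}Y_j+\sum_{j\in A,\ j>i}Z_j,$$
so that $W_{i,A}\le W_{i,[n]}$. Replacing $Z_i$ by $Y_i$ one index at a time gives
$$\Gamma(Y_A)=\sum_{i\in A}\mathbb E\chi_i(W_{i,A})\ge\sum_{i\in A}\mathbb E\chi_i(W_{i,[n]}).$$
Summing over the sets $A=[n]\setminus\{l\}$ proves (18) with $\Gamma$ in place of $D$. Hence (18) also holds for $\Delta_\infty$.

Since $Y_{[n]\setminus\{l\}}\sim T_{1-\alpha_l}S^{(l)}$, part (a) now gives
$$\Delta_\infty(S_\alpha)\le\sum_lp_l\,\Delta_\infty(S^{(l)}).$$
This is the first inequality of (b), and all the deficits vanish when the $X_i$ are Poisson. The second inequality follows from concavity of $\mathcal E$ and the identity $\mathbb ES_\alpha=\sum_lp_l\,\mathbb ES^{(l)}$. ∎
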